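\documentclass[12pt, a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sExt}{\mathcal{E}xt}
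\newcommand{\Lmot}{L_{\mathrm{mot}}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[$\A^1$-connectedness of moduli of vector bundles]
{$\A^1$-connectedness of moduli of vector bundles of rank greater than the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over any field. We show that for $n>d$ the moduli of rank $n$ vector bundles on $X$ with a fixed $K$-theory class is $\A^1$-connected, and in fact $\A^1$-$(n-d-1)$-connected. The bound $n>d$ is optimal. This extends a theorem of Hogadi--Yadav on curves over infinite fields. Along the way we prove that two bundles of rank $n>d$ are $\A^1$-concordant exactly when they have the same class in $K_0(X)$. As an application we classify $\P^{n-1}$-bundles over $\P^d$, for $n>d\geq 2$, up to $\A^1$-$h$-cobordism and up to $\A^1$-weak equivalence.
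\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety of dimension $d$ over a field $k$. For a smooth $k$-scheme $U$ put
\begin{align*}
Bun_n(U)&=\{\text{groupoid of rank $n$ vector bundles on }X\times U\},\\
\cK_n(U)&=\{\text{rank $n$ part of the $K$-theory space of }X\times U\}.
\end{align*}
For projective $X$ the first is the usual moduli stack. Both are objects of the $\A^1$-homotopy category \cite{MV}, and there is a natural map $Bun_n\to\cK_n$. Given $\alpha\in K_0(X)$ of rank $n$, let $Bun_{n,\alpha}$ be its homotopy fibre over $\alpha$.

Hogadi and Yadav \cite[Theorem 1.1]{HY} proved that on a smooth projective curve over an infinite field, the stack of bundles with fixed rank and determinant is $\A^1$-connected. Their theorem has since been carried over to semistable and parabolic bundles \cite{CC,DP}, to symplectic bundles \cite{DP} and to stacky curves \cite{CCP}, always in dimension one. On a curve the rank and determinant determine the class in $K_0$. In higher dimension they do not, and since this class is constant in $\A^1$-families, it is the class that has to be fixed. Our main theorem is the following.

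\begin{theorem}\label{main}
Let $k$ be any field and let $n>d$.
\begin{enumerate}
\item For every $\alpha\in K_0(X)$ of rank $n$, the space $Bun_{n,\alpha}$ is $\A^1$-connected. Moreover $\pi_i^{\A^1}(Bun_{n,\alpha})$ is trivial for all $i<n-d$.
\item For every finitely generated separable extension $F/k$, the set $\pi_0^{\A^1}(Bun_n)(F)$ maps bijectively onto the set of classes of rank $n$ in $K_0(X_F)$.
\item For every rank $n$ bundle $\cE$ on $X$, the map from $\pi_i^{\A^1}(Bun_n,\cE)$ to the Nisnevich sheaf associated with $U\mapsto K_i(X\times U)$ is an isomorphism for $0<i<n-d$ and an epimorphism for $i=n-d$.
\end{enumerate}
\end{theorem}

The hypothesis $n>d$ cannot be weakened to $n\geq d$. Example \ref{sharp} shows that (1) and (2) can fail for $n=d$, with $X$ projective, in every dimension $d\geq2$ other than $3$ and $7$. Underlying part (2) is a classification up to $\A^1$-concordance (\cite[Definition 5.1]{AKW} or Definition \ref{con}).

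\begin{theorem}\label{conco}
Two vector bundles of rank $n>d$ on $X$ are $\A^1$-concordant if and only if they have the same class in $K_0(X)$.
\end{theorem}

For projective curves over infinite fields this is \cite[Theorem 2.5]{HY}. For affine $X$ it follows from the cancellation theorem of Bass \cite{Bass}. In higher dimension, Asok--Kebekus--Wendt classified rank two bundles on $\P^2$ with $c_2=0$ up to $\A^1$-concordance \cite[Theorem 5.4]{AKW}.

We deduce both theorems from Theorem \ref{range}, which also allows singular schemes. The difficulty is to cancel a trivial line bundle, because a bundle on a projective variety may have no sections. We first cancel it in the derived category, and then remove the singularities of the resulting complex one dimension at a time. Each step splits off a very ample line bundle and attaches it again by a different extension class. A last step, which uses functions on the parameter space, removes isolated singularities and gives the optimal bound. The strategy is inspired by the removal of singularities of Gromov--Eliashberg \cite{GE}, and the dimension counts by the basic elements of Eisenbud--Evans \cite{EE}.

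As an application we classify projective bundles over projective spaces. The case of $\P^1$ is studied in \cite{AM}, that of curves in \cite{HY}, and that of $\P^1$-bundles over $\P^2$ in \cite{AKW}. We write $c(\cE)$ for the total Chern class.

\begin{theorem}\label{proj}
Let $n>d\geq2$ and let $\cE,\cF$ be vector bundles of rank $n$ on $\P^d_k$.
\begin{enumerate}
\item $\P(\cE)$ and $\P(\cF)$ are $\A^1$-$h$-cobordant if and only if $c(\cF)=c(\cE(a))$ for some $a\in\Z$.
\item They are $\A^1$-weakly equivalent if and only if $c(\cF)=c(\cE(a))$ or $c(\cF)=c(\cE^\vee(a))$ for some $a\in\Z$.
\end{enumerate}
\end{theorem}

\section{Classification of vector bundles up to $\A^1$-concordance}

In this section we prove Theorems \ref{main} and \ref{conco}. Limits, colimits and fibres of spaces are meant in the homotopical sense. A map is $c$-connected if its fibres are $(c-1)$-connected. Here $(-1)$-connected means nonempty, and lower connectivity is no condition. Pullbacks, duals and tensor products of complexes are derived. The fibre $\fib(f)$ of a map of complexes is its cone shifted by $[-1]$. The coordinate on $\A^1$ is $\tau$.

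\begin{definition}\label{con}
Let $Y_0$ be a closed subscheme of a $k$-scheme $Y$. Perfect complexes $\cF_0,\cF_1$ on $Y$ are \emph{directly concordant relative to $Y_0$} if some perfect complex on $Y\times\A^1$ restricts to $\cF_0$ at $\tau=0$, to $\cF_1$ at $\tau=1$, and to a vector bundle on $Y_0\times\A^1$. We write $\cF_0\sim\cF_1$ if they are joined by a chain of such concordances. For $Y_0=Y$ this is \emph{$\A^1$-concordance} of vector bundles.
\end{definition}

The relation $\sim$ is preserved by duality. The next lemma is the derived form of \cite[Proposition 2.4]{HY}.

\begin{lemma}\label{bridge}
Let $\cF'\to\cF\to\cF''\xrightarrow{\delta}\cF'[1]$ be an exact triangle of perfect complexes, where $\cF'$ and $\cF''$ restrict to vector bundles on $Y_0$. Then $\cF\sim\cF'\oplus\cF''$.
\end{lemma}
\begin{proof}
The complex $\fib(\tau\delta)$ on $Y\times\A^1$ is a direct concordance.
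\end{proof}

\subsection{Sections in general position}

Let $Y\subset\P^M_k$ be a locally closed subscheme and $\cP$ a perfect complex on $Y$. For a point $y\in Y$, let $r_\cP(y)$ be the dimension over $k(y)$ of the image of
\[
\cH^0(\cP)_y\longrightarrow H^0(\cP\otimes k(y)).
\]
We call $y$ a \emph{zero} of a class $\varphi\in H^0(Y,\cP(m))$ if $\varphi$ maps to $0$ in $H^0(\cP(m)\otimes k(y))$. A set of negative dimension is empty.

\begin{lemma}\label{general}
Let $W_1,\dots,W_s$ be disjoint locally closed subsets of $Y$, and suppose that $r_\cP\geq r_j$ on $W_j$. For every $m\gg0$ there is $\varphi\in H^0(Y,\cP(m))$ such that, for each $j$, the zeros of $\varphi$ in $W_j$ lie in a closed subset of $W_j$ of dimension at most $\dim W_j-r_j$.
\end{lemma}
\begin{proof}
The scheme $Y$ is covered by affine opens $Y_f$ with $f$ a form of positive degree, and
\begin{equation}\label{loc}
H^0(Y_f,\cP)=\colim_a H^0(Y,\cP(a\deg f)).
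\end{equation}
So for some $m_0$ there are $e_1,\dots,e_N\in H^0(Y,\cP(m_0))$ which generate $\cH^0(\cP)(m_0)$. We look for $\varphi=\sum f_ae_a$, where the $f_a$ are forms of degree $\ell=m-m_0$.

We are free to subdivide the $W_j$. By noetherian induction we may assume that each piece $W=W_j$, with its reduced structure and with $r=r_j$, has the following properties: it is affine, it lies in a coordinate chart, the cohomology sheaves of $\cP|_W$ are free, and some $r$ of the $e_a$, say those with $a\in I$, are part of a basis of $\cH^0(\cP|_W)$. After dehomogenizing, the zeros of $\varphi$ in $W$ satisfy $r$ equations
\begin{equation}\label{eqs}
f_a+\sum_{b\notin I}c_{ab}f_b=0\qquad(a\in I)
\end{equation}
with fixed $c_{ab}\in\cO(W)$. Put $w=\dim W$. At each geometric point of $W$ these are $r$ independent linear conditions on $(f_a)$. Hence for general $(f_a)$ the solution set has dimension at most $w-r$. This settles the case of an infinite field.

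For $k=\mathbb F_q$ we use Poonen's sieve \cite{Poonen}. Choose the $f_a$ independently and uniformly at random. Call an irreducible closed subset $T\subset W$ \emph{large} if it has positive dimension or is a point of degree $>\ell$. The space of functions on $T$ given by polynomials of degree $\leq j$ grows strictly with $j$ until it contains the restrictions of all polynomials. So for $j=\ell$ it has dimension $>\ell$ if $T$ is large, and is the whole residue field otherwise.

Fix the $f_b$ with $b\notin I$, and impose the equations \eqref{eqs} one at a time. Embed $W$ in an affine space so that the $c_{ab}$ and the original coordinates are among the coordinates. By B\'ezout's theorem, each successive locus has $O(\ell^r)$ irreducible components. The next equation vanishes on a given large component with probability at most $q^{-\ell}$. So with probability $1-O(\ell^rq^{-\ell})$ this never happens. In that event the solution set has dimension at most $w-r$ if $r\leq w$, and consists of points of degree $\leq\ell$ if $r>w$.

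Now let $y$ range over the closed points of all pieces with $r>w$, and put $p_y=q^{-r\deg y}<1$. A piece has $O(q^{we})$ points of degree $e$, so $\sum p_y$ converges. If $\deg y\leq\ell$, then $y$ is a solution with probability $p_y$. For fixed $e_0$ and $\ell\gg0$, these events are independent for the points of degree $\leq e_0$. So the probability that none of the $y$ of degree $\leq\ell$ is a solution is at least
\[
\prod_y(1-p_y)-\sum_{\deg y>e_0}p_y.
\]
For large $e_0$ this is a positive constant independent of $\ell$. The lemma follows.
\end{proof}

\subsection{Removing singularities via Ext classes}

Fix $n\geq1$ and let $\cF$ be a perfect complex on $Y$. We call a point $y\in Y$, not necessarily closed,
\begin{itemize}
\item \emph{regular} if $\cF$ is a vector bundle of rank $n$ near $y$;
\item \emph{of type I} if near $y$ we have $\cF\simeq[\cO\xrightarrow{s}\cO^{n+1}]$, in degrees $-1$ and $0$, with $s(y)=0$;
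\item \emph{of type II} if it is of type I for $\cF^\vee$.
\end{itemize}
At a point of type I the entries of $s$ generate the annihilator of $\sExt^1(\cF,\cO)_y$. Let $\mu(y)$ be the minimal number of generators of this ideal. After a change of basis near $y$,
\begin{equation}\label{normal}
s=(s_1,\dots,s_{\mu(y)},0,\dots,0).
\end{equation}
At a point of type II we define $\mu(y)$ using $\cF^\vee$.

\begin{definition}
The complex $\cF$ is \emph{mild} relative to $Y_0$ if every point of $Y$ is of one of these three kinds, the points of $Y_0$ are regular, the points of type II form a finite set of closed points, and every non-regular point $y$ satisfies
\begin{equation}\label{mild}
\mu(y)+\dim\overline{\{y\}}\leq n.
\end{equation}
\end{definition}

\begin{proposition}\label{remove}
Let $Y$ be a quasi-projective $k$-scheme of dimension $\leq n$, and let $p:Y\to S$ be a morphism to an affine $k$-scheme of finite type whose fibres have dimension $<n$. Let $S_0\subset S$ be closed and assume that $Y_0=p^{-1}(S_0)$ has dimension $<n$. Then every mild complex on $Y$ is concordant relative to $Y_0$ to a vector bundle.
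\end{proposition}
\begin{proof}
\textbf{Step 1: points of type I.} Let $\cF$ be mild and let $Z$ be its set of points of type I. This is the support of $\sExt^1(\cF,\cO)$, hence closed. Assuming $Z\neq\emptyset$, we construct a mild complex $\cF_1\sim\cF$ for which this set has smaller dimension.

The sets $Z_j=\{y\in Z:\mu(y)=j\}$ are locally closed, and $\dim Z_j\leq n-j$ by \eqref{mild}. By \eqref{normal} we have $r_{\cF^\vee}\geq n+1-j$ on $Z_j$. Also $r_{\cF^\vee}=n+1$ at points of type II, and $r_{\cF^\vee}=n$ at regular points. Apply Lemma \ref{general} to $\cF^\vee$, taking as pieces the $Z_j$, the points of type II, $Y_0$, and the rest of $Y$. Apply it also to $\cF^\vee[1]$, with pieces $Z_j$ and $r_j=1$. For $\cL=\cO(m)$ with $m\gg0$ we obtain
\[
\varphi:\cF\to\cL\qquad\text{and}\qquad t:\cF\to\cL[1]
\]
such that
\begin{enumerate}
\item[(a)] the zeros of $\varphi$ are finitely many regular closed points outside $Y_0$;
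\item[(b)] the zeros of $t$ in $Z_j$ lie in a closed subset of dimension $<\dim Z_j$.
\end{enumerate}
Put
\[
\cF'=\fib(\varphi),\qquad \cF_1=\fib\big(\cF'\to\cF\xrightarrow{t}\cL[1]\big).
\]
By (a), $\cF'$ is a vector bundle near $Y_0$. Two applications of Lemma \ref{bridge} give $\cF\sim\cF'\oplus\cL\sim\cF_1$. We now examine $\cF_1$ near a point $y$, where we trivialize $\cL$ and represent $\varphi$ and $t$ by chain maps.

Suppose that $y\in Z_j$. Then $\varphi$ is a surjection $\cO^{n+1}\to\cO$ which kills $s$. So $\cF'\simeq[\cO\xrightarrow{s'}\cO^n]$, where $s'$ and $s$ generate the same ideal. The map $t$ is given by a function $t_0$, and
\[
\cF_1\simeq\big[\cO\xrightarrow{(s',\pm t_0)}\cO^n\oplus\cO\big].
\]
If $t_0(y)\neq0$, then $y$ is regular for $\cF_1$. Otherwise $y$ is of type I with $\mu(y)\leq j+1$. In that case (b) gives $\dim\overline{\{y\}}\leq\dim Z_j-1\leq n-j-1$, so \eqref{mild} holds.

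Suppose that $y\notin Z$. Then $t$ vanishes near $y$, so $\cF_1\simeq\cF'\oplus\cO$ there. If $y$ is regular for $\cF$ and is not a zero of $\varphi$, it is regular for $\cF_1$. Finitely many closed points remain. At a zero of $\varphi$ we have $\cF'\simeq[\cO^n\to\cO]$, in degrees $0$ and $1$, with differential vanishing at $y$. The same holds at a point of type II, because there $\cF'\simeq[\cO^{n+1}\to\cO\oplus\cO]$ and the component given by $\varphi$ is surjective. In both cases $y$ is of type II for $\cF_1$, with $\mu(y)\leq n$.

Thus $\cF_1$ is mild, and its points of type I form a set of dimension $<\dim Z$. After finitely many repetitions there are no such points.

\smallskip
\noindent\textbf{Step 2: the remaining points.} Dualizing the result of Step 1, it suffices to treat a mild complex $\cG$ whose non-regular points form a finite set $Z$ of closed points of type I.

Choose an affine open $Y_f\supset Z$. The module $\Ext^1_{Y_f}(\cG,\cO)$ is locally cyclic with finite support $Z$, so it has a generator. The annihilator $J\subset\cO(S)$ of this generator is finitely generated, and its zero set is $p(Z)$. Apply \eqref{loc} to $\cG^\vee[1]$. For $\cL=\cO(m)$, with $m$ any sufficiently large multiple of $\deg f$, we get $t:\cG\to\cL[1]$ such that
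\[
t\text{ has no zero in }Z\qquad\text{and}\qquad Jt=0.
\]
We have $r_{\cG^\vee}\geq1$ on $Z$ by \eqref{normal} and \eqref{mild}, and $p^{-1}(p(Z))$ has dimension $<n$. So Lemma \ref{general} provides $\varphi:\cG\to\cL$ whose zeros form a finite set $W$ of closed points with $p(W)\cap p(Z)=\emptyset$. The closed sets $p(Z)$ and $S_0\cup p(W)$ of the affine scheme $S$ are disjoint. Hence there is $h\in J$ which equals $1$ on $S_0$ and on $p(W)$.

On $Y\times\A^1$ form the exact triangle
\[
\cL\longrightarrow\widetilde\cG\xrightarrow{\ \pi\ }\cG\xrightarrow{\ \tau t\ }\cL[1].
\]
Since $ht=0$, the map $h:\cL\to\cL$ extends to a map $\chi:\widetilde\cG\to\cL$. Put
\[
\psi=h\chi+\varphi\pi:\widetilde\cG\to\cL,\qquad \cE=\fib(\psi).
\]
The restriction of $\psi$ to $\cL$ is $h^2$. So $\cE\to\cG$ is an isomorphism wherever $h$ is invertible, and in particular $\cE$ is a vector bundle on $Y_0\times\A^1$.

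At $\tau=1$ the complex $\widetilde\cG$ is a vector bundle, because $t$ has no zero in $Z$. There $\psi$ is surjective at points with $h\neq0$. A point $y$ with $h(y)=0$ is not a zero of $\varphi$, and $H^0(\widetilde\cG\otimes k(y))\to H^0(\cG\otimes k(y))$ is onto. So $\psi$ is surjective at $y$ as well. Hence $\cE|_{\tau=1}$ is a vector bundle.

At $\tau=0$ we have $\widetilde\cG\simeq\cG\oplus\cL$ and $\psi=(\varphi',h^2)$ for some $\varphi':\cG\to\cL$. The fibre of
\[
\big(\varphi',\,h^2+\tau(1-h^2)\big):\cG\oplus\cL\to\cL
\]
is a concordance relative to $Y_0$ from $\cE|_{\tau=0}$ to $\cG$. Therefore $\cG\sim\cE|_{\tau=1}$.
\end{proof}

\subsection{Comparison with $K$-theory}

Let $\Delta^\bullet$ be the cosimplicial scheme of algebraic simplices. For a presheaf of spaces $\cX$ put $\Sing\cX(Y)=|\cX(Y\times\Delta^\bullet)|$. For a quasi-projective $k$-scheme $Y$, let $\Vect_n(Y)$ be the groupoid of rank $n$ bundles. Write
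\[
V_n=\Sing\Vect_n(Y),\qquad \mathbf K=\text{the rank $0$ part of }\Sing K(Y).
\]
Then $\pi_0V_n$ is the set of $\A^1$-concordance classes. If $Y$ is regular, then $\Sing K(Y)\simeq K(Y)$. The maps $\kappa_n:V_n\to\mathbf K$ given by $\cE\mapsto[\cE]-n[\cO]$ are compatible with the maps $V_n\to V_{n+1}$ which add $\cO$. Perfect complexes also define points of $K(Y)$ \cite[\S3]{TT}.

The next lemma is a standard group completion argument; compare \cite{GW}.

\begin{lemma}\label{stable}
The map $\colim_nV_n\to\mathbf K$ is an equivalence.
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected. Direct sum makes $M=\coprod_nV_n$ an $E_\infty$-monoid. The $j$-th term of Waldhausen's construction $S_\bullet\Vect$ is the groupoid of flags of subbundles $\cE_1\subset\dots\subset\cE_j$. The bar construction of $(\Vect,\oplus)$ maps to it by split flags, and in each degree the associated graded is a left inverse. The Rees bundle $\sum_i\tau^i\cE_i[\tau]$ is a natural $\A^1$-homotopy between a flag and the split flag of its associated graded. So this map becomes an equivalence in each degree after applying $\Sing$. Looping commutes with realization of levelwise connected simplicial spaces. Hence $\Sing K(Y)\simeq\Omega BM$ is the group completion of $M$.

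Given a bundle $\cE$, there are exact sequences of vector bundles
\[
0\to\cE'\to\cO(-m)^a\to\cE\to0,\qquad 0\to\cO(-m)\to\cO^b\to\mathcal Q\to0.
\]
By Lemma \ref{bridge}, $\cE\oplus\cE'\oplus\mathcal Q^a$ is $\A^1$-concordant to $\cO^{ab}$. So the group completion of $M$ is obtained by inverting $\cO$. The monoid $M[\cO^{-1}]$ is the telescope of $M$ under addition of $\cO$, provided that the cyclic permutation of $\cO^3$ is a null loop in $V_3$ \cite[\S5]{BEH}. This holds because that permutation is a product of elementary matrices.
\end{proof}

\begin{theorem}\label{range}
Let $Y$ be a quasi-projective scheme of dimension $D$ over any field $k$. Suppose that $Y$ has a morphism to an affine $k$-scheme $S$ of finite type whose fibres have dimension $<n$. Then $\kappa_n:V_n\to\mathbf K$ is $(n-D)$-connected.
\end{theorem}
\begin{proof}
Let $0\leq i\leq n-D$ and let $B$ be the $i$-dimensional ball. By an \emph{$i$-disc} for a map of spaces $A\to A'$ we mean a commutative square from $\partial B\to B$ to $A\to A'$. It is \emph{trivial} if it has a diagonal filler $B\to A$. We must show that every $i$-disc for $\kappa_n$ is trivial. It is enough to prove:
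\begin{itemize}
\item[$(*)$] for $N\geq n$, every $i$-disc for $V_N\to V_{N+1}$ becomes trivial as a disc for $\kappa_N$.
\end{itemize}
Indeed, by Lemma \ref{stable} and compactness, a disc for $\kappa_n$ has a filler in $V_{N+1}$ for some $N\geq n$. By $(*)$ it has one in $V_N$, and we descend to $V_n$.

We first represent discs by families. For a finite ordered simplicial complex $P$, let $\Delta^P$ be the reduced affine scheme which is the union of the algebraic simplices of $P$ inside the simplex on all its vertices. Unions of subcomplexes give pushouts along closed immersions. By Milnor patching \cite[\S2]{Milnor}, a map of simplicial spaces $P\to\Vect_N(Y\times\Delta^\bullet)$ is therefore the same as a rank $N$ bundle on $Y\times\Delta^P$.

By attaching simplices inductively, any map of simplicial spaces receives a map from an inclusion of simplicial sets, in which both components have the lifting property for all $\partial\Delta[j]\subset\Delta[j]$. Maps with this lifting property induce equivalences on realizations \cite[\S A.5.3]{SAG}. By simplicial approximation, a disc as in $(*)$ thus comes, up to homotopy, from the following data: a triangulation $P$ of $B$, a bundle $\cE$ of rank $N+1$ on $Y\times\Delta^P$, a bundle $\cF_0$ on $Y\times\Delta^{\partial P}$, and an isomorphism of the restriction of $\cE$ with $\cF_0\oplus\cO$.

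Attach a collar to $P$, by setting $Q=P\cup_{\partial P\times0}(\partial P\times\Delta[1])$. Pull the data back along the retraction $Q\to P$. The projection of the collar to $\Delta[1]$ defines a function $u$ on $\Delta^Q$ which is $0$ on $\Delta^P$ and $1$ on $\Delta^{\partial Q}$. Put
\[
Y'=Y\times\Delta^Q,\qquad Y'_0=Y\times\Delta^{\partial Q}.
\]
The section $(0,u)$ of $\cF_0\oplus\cO$ over the collar and the zero section over $\Delta^P$ glue to a section $s$ of $\cE$ on $Y'$. (For $i=0$ the collar is empty and $s=0$.) The complex $\cF=[\cO\xrightarrow{s}\cE]$ restricts to $\cF_0$ on $Y'_0$. So it defines a disc for $\kappa_N$. By additivity for the triangle $\cO\to\cE\to\cF$, this is the disc we wish to trivialize.

We check that $\cF$ is mild of rank $N$. Locally $s$ is $u$ times a nowhere vanishing section, as one sees by extending $(0,1)$ locally off the collar. So the non-regular points are the points $y$ with $u(y)=0$, and they are of type I with $\mu(y)\leq1$. We have $\dim Y'\leq D+i\leq N$. Hence \eqref{mild} holds unless $y$ is a generic point of $Y'$. But such a point maps to a generic point of the reduced scheme $\Delta^Q$. Then $u$ vanishes near $y$, so $\mu(y)=0$ and \eqref{mild} holds again.

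The fibres of $Y'\to S\times\Delta^Q$ have dimension $<N$, and $\dim Y'_0<N$. By Proposition \ref{remove}, $\cF$ is concordant relative to $Y'_0$ to a vector bundle. Pulling a direct concordance back along $\Delta^{Q\times\Delta[1]}\to\Delta^Q\times\A^1$ gives a homotopy of discs for $\kappa_N$. The disc of a vector bundle is trivial, so $(*)$ follows.
\end{proof}

\subsection{Proofs of Theorems \ref{conco} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{conco}]
Take $Y=X$ and $S=\Spec k$ in Theorem \ref{range}. Since $n-d\geq1$, the map $\kappa_n$ is bijective on $\pi_0$.
\end{proof}

The motivic localization $\Lmot$ is the colimit of the iterates of $L_{\mathrm{Nis}}\Sing$, where $L_{\mathrm{Nis}}$ is Nisnevich sheafification. To control it we use the following consequence of \cite[Corollary 2.6]{BK}, where Bouis and Kundu develop a method of Ayoub. We recall the argument.

\begin{lemma}\label{weak}
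Let $\cX$ be a presheaf of spaces on smooth $k$-schemes and let $c\geq0$. Suppose that $\cX(U)$ is $(c-\dim U)$-connected whenever $U$ is the henselization of a smooth $k$-scheme at a point. Then $\pi_i^{\A^1}(\cX)$ is trivial for all $i\leq c$.
\end{lemma}
\begin{proof}
The hypothesis concerns stalks, so it is preserved by $L_{\mathrm{Nis}}$ and by filtered colimits. For a Nisnevich sheaf, it implies that $\cX(U\times\Delta^j)$ is $(c-\dim U-j)$-connected, by \cite[Theorem 3.30]{CM}. A simplicial space whose $j$-th term is $(a-j)$-connected for all $j$ has $a$-connected realization. So the hypothesis passes from a Nisnevich sheaf to its singular construction, and hence to $\Lmot\cX$.

In particular $\Lmot\cX(F)$ is $c$-connected for every finitely generated separable $F/k$. By Morel's lemma, a motivic space whose values at all such fields are connected is connected. See \cite[Lemma 6.1.3]{Morel2}, and \cite[Lemma 3.3.6]{Morel1} for perfect fields, which include the finite ones. Apply this to $\Omega^i\Lmot\cX$ for $0\leq i\leq c$.
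\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The presheaf $\cK_n$ is an $\A^1$-invariant Nisnevich sheaf \cite{TT}. It follows that $\Sing$ and $L_{\mathrm{Nis}}$, and therefore $\Lmot$, preserve the fibre sequence
\begin{equation}\label{fibre}
Bun_{n,\alpha}\to Bun_n\to\cK_n.
\end{equation}

(1) Let $U$ be the henselization of a smooth $k$-scheme $T$ at a point $x$, and let $e=\dim U$. Choose functions $t_1,\dots,t_r$ near $x$ whose values form a transcendence basis of $k(x)/k$. Then $U$ is the henselization at a closed point of a regular affine scheme of dimension $e$ and of finite type over $k'=k(t_1,\dots,t_r)$. So $U$ is a cofiltered limit of regular affine $k'$-schemes $U'$ of finite type and dimension $e$.

Apply Theorem \ref{range} over $k'$ to the projection $X\times_kU'\to U'$. Its source is regular of dimension $d+e$, and its fibres have dimension $d<n$. We find that $\Sing Bun_{n,\alpha}(U')$ is $(n-d-1-e)$-connected. Vector bundles and $K$-theory commute with the limits involved, so the same holds for $U$. Lemma \ref{weak}, applied to $\Sing Bun_{n,\alpha}$ with $c=n-d-1$, proves (1).

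(2) Consider the maps
\[
\pi_0\Sing Bun_n(F)\to\pi_0^{\A^1}(Bun_n)(F)\to\pi_0\cK_n(F).
\]
The first is surjective by \cite[\S2, Corollary 3.22]{MV}. The composite is bijective by Theorem \ref{range} for $X_F$. So the second is bijective.

(3) Take $\alpha=[\cE]$, and use (1) in the long exact sequence of \eqref{fibre}.
\end{proof}

The following example, a projective version of the classical stably free module on the real sphere, shows that the bound on the rank is optimal.

\begin{example}\label{sharp}
Let $k=\R$ and $d\geq2$, with $d\neq3,7$. Let $X\subset\P^{d+1}$ be the quadric $x_0^2=x_1^2+\dots+x_{d+1}^2$. The two maps $\cO(-1)\to\cO^{d+1}$ given by
\[
(x_1,x_2,\dots,x_{d+1})\qquad\text{and}\qquad(x_0,x_2,\dots,x_{d+1})
\]
vanish nowhere on $X$. Their cokernels $\cE$ and $\cE'$ are bundles of rank $d$ with the same class $\alpha\in K_0(X)$.

Suppose that they have the same image in $\pi_0^{\A^1}(Bun_d)(\R)$. The stack $Bun_d$ maps to the motivic space $U\mapsto(\Lmot BGL_d)(X\times U)$. So $\cE$ and $\cE'$ define the same class in $[X,BGL_d]_{\A^1}$. On a smooth affine scheme, such classes are in bijection with isomorphism classes of bundles \cite[Theorem 5.2.3]{AHW}. Hence $\cE\cong\cE'$ on the affine quadric $x_0\neq0$. There $\cE'$ is trivial, whereas $\cE$ gives the tangent bundle of $S^d$ on real points. This is impossible, since $S^d$ is not parallelizable \cite{BM}. Thus $\cE$ and $\cE'$ are not $\A^1$-concordant, and $Bun_{d,\alpha}$ is not $\A^1$-connected.
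\end{example}

\begin{remark}
One may hope that for all $n>d$ the stack $Bun_n$ is $\A^1$-weakly equivalent to the whole mapping space $U\mapsto(\Lmot BGL_n)(X\times U)$. We do not prove this. Our argument needs $\dim Y\leq n$ in Proposition \ref{remove}, and so says nothing about $\pi_i^{\A^1}$ for $i>n-d$.
\end{remark}

\section{Applications}

We first return to curves and remove the assumption on the field from \cite[Theorem 1.1]{HY}.

\begin{corollary}
Let $C$ be a smooth projective geometrically connected curve over any field, and let $\cL\in\Pic(C)$. The stack $Bun_{n,\cL}$ of rank $n$ bundles with determinant isomorphic to $\cL$ is $\A^1$-connected.
\end{corollary}
\begin{proof}
We may assume $n\geq2$. For a field extension $F/k$ we have $K_0(C_F)=\Z\oplus\Pic(C_F)$. By Theorem \ref{conco}, every $F$-point of $Bun_{n,\cL}$ is $\A^1$-concordant to $\cO^{n-1}\oplus\cL$. The concordances lie in $Bun_{n,\cL}$, since $\Pic(C_F\times\A^1)=\Pic(C_F)$. Now apply Lemma \ref{weak} to $\Sing Bun_{n,\cL}$ with $c=0$.
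\end{proof}

Next we recall a definition from \cite[Definition 3.1.1]{AM}.

\begin{definition}
An \emph{$\A^1$-$h$-cobordism} between smooth proper varieties $X_0$ and $X_1$ is a smooth scheme $W$, with a proper surjection to $\A^1$ having fibres $X_0$ and $X_1$ over $0$ and $1$, such that both inclusions $X_i\to W$ are $\A^1$-weak equivalences. Varieties joined by a chain of these are \emph{$\A^1$-$h$-cobordant}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{proj}]
\emph{The conditions are sufficient.} The group $K_0(\P^d)$ is torsion free, so a class in it is determined by its rank and Chern classes. If $c(\cF)=c(\cE(a))$, then $\cF$ and $\cE(a)$ are $\A^1$-concordant by Theorem \ref{conco}. Hence $\P(\cF)$ is $\A^1$-$h$-cobordant to $\P(\cE(a))\cong\P(\cE)$, by \cite[Lemma 6.4]{AKW}. Moreover $\P(\cE)$ and $\P(\cE^\vee)$ are always $\A^1$-weakly equivalent, because the complement of the incidence divisor in their fibre product over $\P^d$ is an affine space bundle over each of them.

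\emph{The conditions are necessary.} Let $h$ be the hyperplane class and regard $c_i(\cE)$ as an integer. On $\P(\cE)=\mathbf{Proj}\,\mathrm{Sym}\,\cE$ put $\zeta=c_1(\cO(1))$ and $\xi=\zeta-c_1(\cE)h/n$. The anticanonical class is $n\xi+(d+1)h$. By the projective bundle formula, $\CH^1(\P(\cE))=\Z h\oplus\Z\zeta$ and
\[
\CH^*(\P(\cE))_\Q=\Q[h,\xi]/(h^{d+1},g_\cE),\qquad
g_\cE=\xi^n+\sum_{i=2}^d b_i(\cE)h^i\xi^{n-i}.
\]
Up to sign, the $b_i(\cE)$ are the Chern classes of the formal twist $\cE(-c_1(\cE)/n)$. They are unchanged by twisting and are multiplied by $(-1)^i$ under duality. Together with $c_1(\cE)$ they determine $c(\cE)$.

An $\A^1$-weak equivalence induces an isomorphism of graded rings $\theta:\CH^*(\P(\cE))\to\CH^*(\P(\cF))$. If it comes from $\A^1$-$h$-cobordisms, then $\theta$ preserves the canonical class, by adjunction.

Suppose first that $n=d+1$ and that all $b_i(\cE)$ and $b_i(\cF)$ vanish. Then $c_d(\cE)=(d+1)(c_1(\cE)/n)^d$ is an integer. Since $2^d>d+1$, so is $c_1(\cE)/n$. The same holds for $\cF$. Both bundles then have the Chern classes of a twist of $\cO^n$, and we are done.

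In all other cases, in at least one of the two rings the multiples of $h$ are the only divisor classes $x$ with $x^{d+1}=0$. Indeed, $(\xi+\lambda h)^{d+1}\in(h^{d+1},g_\cE)$ forces $n=d+1$, $\lambda=0$ and $b_i(\cE)=0$ for all $i$. Therefore
\[
\theta(h)=\epsilon h,\qquad\theta(\xi)=\epsilon'\xi+\lambda h,\qquad
\epsilon,\epsilon'\in\{\pm1\},\ \lambda\in\Q.
\]
Comparing the monic relations of degree $n$ over $\Q[h]/(h^{d+1})$ gives $\lambda=0$ and $b_i(\cF)=(\epsilon\epsilon')^ib_i(\cE)$. Integrality of $\theta(\zeta)$ gives $c_1(\cF)\equiv\epsilon\epsilon'c_1(\cE)\pmod n$. So for some $a$ we have $c(\cF)=c(\cE(a))$ if $\epsilon=\epsilon'$, and $c(\cF)=c(\cE^\vee(a))$ otherwise. If $\theta$ preserves $n\xi+(d+1)h$, then $\epsilon=\epsilon'=1$.
\end{proof}

\begin{remark}
For $n>d\geq2$, the varieties $\P(\cO^{n-1}\oplus\cO(1))$ and $\P(\cO^{n-1}\oplus\cO(-1))$ over $\P^d$ are $\A^1$-weakly equivalent but not $\A^1$-$h$-cobordant. The equivalence between $\P(\cE)$ and $\P(\cE^\vee)$ exists over a curve too. So the determinant condition of \cite[Theorem 1.2]{HY}, which is sufficient for $\A^1$-weak equivalence, is not necessary as stated there.
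\end{remark}

\end{document}
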